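\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\Hopf}{\mathcal H}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Topology and periodic orbits of tangent ray foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A unit vector field on a round sphere is bifoliating if its forward tangent rays and its backward tangent rays each foliate the exterior. Such a field defines an outer billiard. Godoy, Harrison and Salvai characterized these fields and posed several problems about their topology and dynamics. We prove that the contact structure orthogonal to a bifoliating field on a sphere in $S^4$ is always tight. In every dimension, we retract the space of bifoliating fields on a sphere in $S^{n+1}$ onto the Hopf fields, by a deformation which is $C^\infty$-continuous away from one point and uniformly continuous at that point.

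We also prove that every bifoliating outer billiard in Euclidean or spherical space has infinitely many periodic orbits, although there is no variational principle. For each odd prime $p$ there is an orbit whose period is a power of $p$, and the period can be taken to be $p$ unless $p$ divides $n+1$ or is a Wieferich prime. Finally, we answer the questions of Godoy, Harrison and Salvai on symplectic forms, on preservation of volume, and on horospheres.
\end{abstract}

\section{Motivation}

The simplest outer billiard in higher dimensions comes from the Hopf field $x\mapsto ix$ on $S^{2m-1}\subset\C^m$. Each point outside the sphere lies on exactly one backward tangent ray of this field, and can be reflected in the point of tangency. The resulting map rotates the concentric spheres, and it has periodic orbits of every period $k\geq3$. The hyperplanes orthogonal to the field form the standard tight contact structure.

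Godoy, Harrison and Salvai \cite{GHS} call a unit vector field \emph{bifoliating} if its forward rays and its backward rays each give a smooth foliation of the exterior. They characterized such fields on the umbilic hypersurfaces of space forms. Great circle fibrations provide examples, but there are many more. In general the integral curves are not geodesics, and the outer billiard does not even preserve volume.

\begin{question}\label{q:main}
How much of the topology and dynamics of the Hopf field is shared by an arbitrary bifoliating vector field?
\end{question}

On the topological side, the known results concern geodesic fields. Gluck and Warner \cite{GW} retracted the space of great circle fibrations of $S^3$ onto the Hopf fibrations, and Gluck \cite{Gluck} showed that the orthogonal plane fields are tight contact structures. For tightness of geodesic fields in other spaces, see \cite{Harrison,BG,Becker}. The criteria of \cite{EKM} likewise require the unit normal to be parallel to a Reeb field, which we cannot assume. It is asked in \cite[Section 9]{GHS} whether the theorems of Gluck--Warner and Gluck extend to bifoliating fields.

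On the dynamical side, Tabachnikov \cite{Tab} found orbits of every odd prime period for the outer billiard defined by the characteristic field of a convex hypersurface in $\R^{2m}$; see also \cite{ACT}. These orbits are critical points of an area functional. A general bifoliating field has no such functional, and to our knowledge it was not known whether its outer billiard has any periodic orbit.

\section{Statement of results}

Let $n=2m-1\geq3$, and let $v$ be a smooth unit vector field on the unit sphere $S^n$. The covariant derivative of $v$ preserves $v(x)^\perp\subset T_xS^n$, and we denote its restriction to this space by $A_x$. We consider the following spaces of such fields:
\begin{compactitem}
\item $\B$, the fields for which no $A_x$ has a real eigenvalue;
\item $\B_\varepsilon$, for $\varepsilon\geq0$, the fields for which all real eigenvalues lie in $[-\varepsilon,\varepsilon]$;
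\item $\Hopf\subset\B$, the \textbf{Hopf fields} $x\mapsto Jx$, where $J$ is an orthogonal complex structure on $\R^{n+1}$.
\end{compactitem}

Let $N$ be a geodesic sphere in a space form, not totally geodesic, and identify it with $S^n$ by scaling. By \cite[Theorem 3]{GHS}, the bifoliating fields on $N$ form the space $\B$ if the ambient space is a sphere, and the space $\B_0$ if it is Euclidean. If $N$ has radius $r$ in the hyperbolic space of curvature $-1$, they form $\B_{\sinh r}$. We write $U$ for the exterior of $N$, which in the spherical case means the zone between $N$ and $-N$. The \textbf{outer billiard map} $B\colon U\to U$ sends $\exp_x(-tv(x))$ to $\exp_x(tv(x))$.

For $n=3$ and $v\in\B$, the plane field $v^\perp$ is a contact structure \cite[Theorem 5]{GHS}. Our first result settles the question of its tightness.

\begin{theorem}\label{thm:tight}
Let $v$ be a bifoliating vector field on a sphere $N\subset S^4$. Then $v^\perp$ is transverse to the fibers of a circle bundle $N\to S^2$. It is a tight contact structure, and hence is isotopic to that of a Hopf field.
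\end{theorem}

Next we deform the fields themselves, in all dimensions. Fix $o\in S^n$. A sequence of fields converges in the \textbf{punctured topology} if it converges uniformly on $S^n$, and with all derivatives on compact subsets of $S^n\setminus\{-o\}$.

\begin{theorem}\label{thm:deform}
There is a retraction $\Pi\colon\B\to\Hopf$ with the following properties.
\begin{compactenum}[(a)]
\item In the punctured topology, $\Pi$ is the end of a strong deformation retraction of $\B$ onto $\Hopf$. Before its final instant, the deformation is also continuous in the $C^\infty$ topology.
\item In the $C^\infty$ topology, the inclusion $\B\subset\B_\varepsilon$ is homotopic to $\Pi$ for every $\varepsilon>0$.
\end{compactenum}
\end{theorem}

\begin{remarks}
\begin{compactenum}[1)]
\item Every field occurring in the deformation in (a) is smooth and bifoliating. In the punctured topology, $\B$ has the homotopy type of $O(2m)/U(m)$. For $n=3$ this is $S^2\sqcup S^2$, as in the theorem of Gluck and Warner.
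\item Theorem \ref{thm:deform} falls short of a deformation retraction of $\B$ in the $C^\infty$ topology. Part (a) gives up the derivatives at one point, and part (b) allows arbitrarily small real eigenvalues. We have not been able to avoid both concessions at once; see Question \ref{q:smooth}.
\end{compactenum}
\end{remarks}

We turn to the dynamics. The next theorem holds for every bifoliating field, without any assumption of genericity or of closeness to a Hopf field.

\begin{theorem}\label{thm:periodic}
Let $v$ be a bifoliating vector field on a sphere $N$ of dimension $2m-1$ in $\R^{2m}$ or $S^{2m}$. Let $p$ be an odd prime, and let $p^a$ be the largest power of $p$ dividing $m(2^{p-1}-1)$. Then $B$ has a periodic orbit of minimal period $p^b$ for some $1\leq b\leq a$. If $a=1$, it has infinitely many orbits of period $p$.
\end{theorem}

\begin{remark}
Fermat's little theorem gives $a\geq1$. On $S^3$ we have $a=1$ unless $p^2$ divides $2^{p-1}-1$, that is, unless $p$ is a Wieferich prime. Only two such primes are known, $1093$ and $3511$, but it has not been proved that infinitely many primes are not Wieferich. The prime powers are therefore needed to conclude that $B$ has infinitely many periods.
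\end{remark}

Our last theorem answers the other four questions of \cite[Section 9]{GHS}. For $N=S^n\subset\R^{n+1}$, identify $U$ with $S^n\times(0,\pi/2)$ by $(x,\theta)\mapsto x/\cos\theta$. Then $B(x,\theta)=(B_\theta(x),\theta)$ for some diffeomorphisms $B_\theta$ of $S^n$.

\begin{theorem}\label{thm:rest}
\begin{compactenum}[(a)]
\item Let $n=3$, and let $\alpha$ be the $1$-form dual to $v\in\B$. Give $U$ the symplectic form $d(f(\theta)\alpha)$, where $f>0$ and $f'>0$. Then $B$ is symplectic if and only if $v$ is geodesic.
\item Let $n=3$ and fix $\theta\in(0,\pi/2)$. Every smooth area-preserving diffeomorphism of $S^2$ sufficiently $C^1$-close to the identity is the quotient of $B_\theta$ by the Hopf map, for some divergence-free $v\in\B$. In particular, $C^\infty$-close to a Hopf field there are nongeodesic fields for which $B$ preserves volume and $B_\theta$ has positive metric entropy.
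\item For each odd $n\geq5$ there is a divergence-free $v\in\B$ for which $B$ does not preserve volume.
\item The outer billiard of a bifoliating field on a horosphere in $H^3$ has no periodic orbits.
\end{compactenum}
\end{theorem}

\section{Preliminaries on light rays}

For a unit vector field $v$ on $S^n$, define
\[
G_\theta\colon S^n\to S^n,\qquad G_\theta(x)=\cos\theta\,x+\sin\theta\,v(x).
\]
The differential of $G_\theta$ acts on $v(x)^\perp$ as $\cos\theta\,\id+\sin\theta\,A_x$. Modulo this subspace, it sends $v(x)$ to the unit vector $-\sin\theta\,x+\cos\theta\,v(x)$. Hence
\begin{equation}\label{eq:jac}
\operatorname{Jac}G_\theta(x)=\det(\cos\theta\,\id+\sin\theta\,A_x).
\end{equation}
A local diffeomorphism of $S^n$ is a diffeomorphism. So $v\in\B$ if and only if every $G_\theta$ is a diffeomorphism, and $v\in\B_0$ if and only if this holds for $|\theta|<\pi/2$.

In Euclidean space we have $B_\theta=G_\theta\circ G_{-\theta}^{-1}$. The same maps occur in the unit sphere $S^{n+1}$. Indeed, if $N=\{(rx,h)\mid x\in S^n\}$, then its tangent geodesics are
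\[
t\longmapsto(r\cos t\;x+\sin t\;v(x),\ h\cos t).
\]
Thus $B$ preserves each parallel sphere, and acts on it as $B_\theta$ with $\theta=\arg(r\cos t+i\sin t)$.

To study $\B$ we use a larger symmetry group, familiar from twistor theory \cite{Penrose}. Give $\R^{n+1}\times\C$ the quadratic form $|x|^2-|z|^2$, of signature $(n+1,2)$. Identify the set of its null half-lines with $E=S^n\times S^1$. An isotropic $2$-plane is the graph of a linear isometry $\C\to\R^{n+1}$, so it equals
\[
\ell(x,y)=\operatorname{span}\{(x,1),(y,i)\}
\]
for a unique orthonormal pair $(x,y)$. It meets $E$ in the circle $\theta\mapsto(\cos\theta\,x+\sin\theta\,y,e^{i\theta})$, called a \textbf{light ray}. We identify a light ray with its plane. The light rays of $v$ are the $\ell(x,v(x))$, and they are parametrized by
\begin{equation}\label{eq:taut}
(x,\theta)\longmapsto(G_\theta(x),e^{i\theta}).
\end{equation}

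\begin{lemma}\label{lem:rays}
The space $\B$ corresponds bijectively to the set of smooth foliations of $E$ by light rays. The resulting action of $O(n+1,2)$ on $\B$ is continuous in the $C^\infty$ topology. The action of the stabilizer of $(-o,1)\in E$ is also continuous in the punctured topology.
\end{lemma}

\begin{proof}
If $v\in\B$, then \eqref{eq:taut} is a diffeomorphism. Conversely, a smooth foliation by light rays is transverse to the slices $S^n\times\{e^{i\theta}\}$. Its leaves through the slice $\theta=0$ define a smooth field $v$. The $G_\theta$ are holonomy maps, so they are diffeomorphisms.

For $g\in O(n+1,2)$ write $g\,\ell(x,v(x))=\ell(\phi(x),y(x))$. Then $\phi(x)$ and $y(x)$ are smooth functions of $(g,x,v(x))$. The map $\phi$ is a diffeomorphism, and $gv=y\circ\phi^{-1}$. If $g$ fixes $(-o,1)$, then $\phi$ fixes $-o$. Both continuity statements follow from the continuity of composition and inversion, for homeomorphisms in the uniform topology and for diffeomorphisms in the local $C^\infty$ topology.
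\end{proof}

We also need a known fact from linear algebra; compare \cite{McKay,CGN}.

\begin{lemma}\label{lem:linear}
Let $S$ be an endomorphism without real eigenvalues of a Euclidean space. There is a canonical path $S_\tau$, $0\leq\tau\leq1$, of such endomorphisms from $S$ to an orthogonal complex structure. It is smooth in $(S,\tau)$, and constant if $S$ is an orthogonal complex structure.
\end{lemma}

\begin{proof}
Let $I$ act as $i$ on the generalized eigenspaces of $S$ with eigenvalues in the upper half-plane, and as $-i$ on the others. The segment from $S$ to $I$ has no real eigenvalues. The positive operator $P=I^TI$ satisfies $IPI^{-1}=P^{-1}$. Hence the operators $IP^{-\tau/2}$ are complex structures, and the last one is orthogonal. Concatenate the two paths with a smooth change of parameter.
\end{proof}

\section{Contact structures and the proof of Theorem \ref{thm:tight}}

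\begin{proof}[Proof of Theorem \ref{thm:tight}]
Let $\xi=v^\perp$, and let $\alpha$ be the $1$-form dual to $v$. Since $A_x$ has no real eigenvector, exactly one of the two rotations of $\xi_x$ by a right angle, which we call $I$, satisfies
\begin{equation}\label{eq:twist}
\langle A_xu,Iu\rangle>0\qquad\text{for all nonzero }u\in\xi_x.
\end{equation}
This rotation depends continuously on $x$ and orients $\xi$. We have
\[
d\alpha(u,Iu)=\langle A_xu,Iu\rangle+\langle A_xIu,I(Iu)\rangle>0.
\]

Regard $S^3$ as the unit quaternions. Consider the two maps to the sphere $S^2$ of imaginary unit quaternions given by
\[
w_L(x)=x^{-1}v(x),\qquad w_R(x)=v(x)x^{-1}.
\]
For $u\in\xi_x$, the derivative of $v$ along $u$ in $\R^4$ is $A_xu$. Therefore
\[
x\,dw_L(u)=A_xu-ux^{-1}v,\qquad dw_R(u)\,x=A_xu-vx^{-1}u.
\]
The quaternions $x^{-1}u$ and $x^{-1}v$ are imaginary and orthogonal. It follows that $u\mapsto ux^{-1}v$ and $u\mapsto vx^{-1}u$ are the two opposite rotations of $\xi_x$ by a right angle. By connectedness, one of them equals $-I$ at every point.

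Let $w$ be the corresponding map. Up to an isometry, $dw|_\xi$ is $A_x+I$, which is injective by \eqref{eq:twist}. So $w\colon S^3\to S^2$ is a submersion whose fibers are transverse to $\xi$. By Ehresmann's theorem it is a fiber bundle, and the fibers are circles because $S^2$ is simply connected.

It is known that such a contact structure is weakly fillable; see \cite{ET,Giroux}. Here is the argument. Orient the fibers by $\alpha$, and choose a principal $S^1$-structure on the bundle. Choose an area form $\sigma$ on $S^2$ with $w^*\sigma|_\xi>0$, and a connection form $\eta$ with $d\eta=c\,w^*\sigma$ for a constant $c$. On the associated disk bundle, with radial coordinate $r$, the form
\[
\Omega=w^*\sigma+\delta\,d(r^2\eta)=(1+\delta cr^2)\,w^*\sigma+2\delta r\,dr\wedge\eta
\]
is symplectic for small $\delta>0$, and it is positive on $\xi$. It orients the boundary by $\eta\wedge w^*\sigma$. This is a positive multiple of $\alpha\wedge w^*\sigma$, and hence of $\alpha\wedge d\alpha$. Thus the disk bundle is a weak symplectic filling.

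Weakly fillable contact structures are tight by the theorem of Eliashberg and Gromov \cite{ElFill}. The oriented $3$-sphere has a unique positive tight contact structure up to isotopy \cite{El92}, and Hopf fields realize both orientations.
\end{proof}

\section{Hopf fields and the proof of Theorem \ref{thm:deform}}

For $v\in\B$ put $b=v(o)$ and $W=\{o,b\}^\perp\subset\R^{n+1}$. Let $S=A_o$, which acts on $W$. We define $\Pi(v)$ to be the Hopf field $J$ with
\[
Jo=b,\qquad Jb=-o,\qquad J|_W=S_1,
\]
where $S_\tau$ is the path of Lemma \ref{lem:linear}. This is a retraction onto $\Hopf$, continuous in both topologies.

The plan is to make $v$ equal to $\Pi(v)$ near $o$, and then to shrink the remainder by a dilation in $O(n+1,2)$, as in the Alexander trick. The first step is an analogue of the germ theorem of Cahn, Gluck and Nuchi \cite{CGN} for great circle fibrations. Here the cutoff must be anisotropic.

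\begin{lemma}\label{lem:germ}
There is a homotopy $(v,s)\mapsto v_s\in\B$, $0\leq s\leq1$, continuous in both topologies, which starts at the identity and fixes $\Hopf$ pointwise. The field $v_1$ equals $\Pi(v)$ on a neighborhood of $o$, which can be chosen locally uniformly in $v$.
\end{lemma}

\begin{proof}
Near $o$ use the coordinates $(w,u)\in W\times\R$ given by
\[
x=\sqrt{1-|w|^2-u^2}\;o+ub+w.
\]
A unit tangent field with values close to $b$ is determined by its $W$-component $\zeta(w,u)$. Its orthogonal hyperplane is $\{du=c\cdot dw\}$, where $c$ is a smooth function of $(w,u,\zeta)$ vanishing at the origin. Projection of this hyperplane to $W$ conjugates $A_x$ to
\begin{equation}\label{eq:local}
\partial_w\zeta+\partial_u\zeta\otimes c.
\end{equation}

Let $\varrho=(|w|^4+u^2)^{1/4}$. For the given field $v$ we have $\zeta=Sw+R$, where
\[
R=O(\varrho^2),\qquad\partial_wR=O(\varrho),\qquad\partial_uR=O(1).
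\]
The $W$-component of $\Pi(v)$ is exactly $S_1w$.

Fix a smooth function $\beta\colon\R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For small $\delta>0$ put $\chi=\beta(\log\varrho/\log\delta)$, so that $\chi=0$ for $\varrho\geq\delta$ and $\chi=1$ for $\varrho\leq\delta^2$. Define $v_s$ by
\[
\zeta_s=S_{s\chi}\,w+(1-s\chi)R
\]
near $o$, and by $v_s=v$ elsewhere. With $\kappa=1/|\log\delta|$, we have $\partial_w\chi=O(\kappa/\varrho)$ and $\partial_u\chi=O(\kappa/\varrho^2)$. So, for $\varrho\leq\delta$,
\[
\zeta_s=O(\varrho),\qquad\partial_w\zeta_s=S_{s\chi}+O(\kappa+\delta),\qquad\partial_u\zeta_s=O(1+\kappa/\varrho).
\]
In particular $c=O(\varrho)$, and the matrix \eqref{eq:local} for $v_s$ is $S_{s\chi}+O(\kappa+\delta)$. The path $S_\tau$ is compact, so $v_s\in\B$ for all sufficiently small $\delta$.

The estimates depend only on $S$ and on the $C^2$ norm of $v$ near $o$. The punctured topology is metrizable, so a partition of unity gives an admissible $\delta=\delta(v)$ which is continuous in that topology, and hence in both. If $v$ is a Hopf field, then $S_\tau=S$ and $R=0$, so $v_s=v$.
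\end{proof}

Now put $\ell=\ell(o,b)$ and $\ell'=\ell(-o,-b)$. Then
\begin{equation}\label{eq:split}
\R^{n+1}\times\C=\ell\oplus W\oplus\ell'.
\end{equation}
The planes $\ell$ and $\ell'$ are dual to each other and orthogonal to $W$. Since $W$ is positive definite, every null vector in $\ell\oplus W$ lies in $\ell$. Consequently \emph{every light ray disjoint from $\ell$ projects isomorphically to $\ell'$}. This applies to all the light rays of $v_1$ other than $\ell$.

\begin{proof}[Proof of Theorem \ref{thm:deform}(a)]
Let $D_\lambda\in O(n+1,2)$ act on the summands of \eqref{eq:split} by $\lambda^{-1}$, $1$ and $\lambda$. It fixes the point $(-o,1)$ of $E$. The light rays of $J=\Pi(v)$ are the null complex lines for the complex structure $J\oplus i$. This structure preserves \eqref{eq:split}, so it commutes with $D_\lambda$. Thus $D_\lambda$ fixes the field $J$.

Follow the homotopy of Lemma \ref{lem:germ} by the path $D_\lambda v_1$, $1\leq\lambda<\infty$, and assign the value $\Pi(v)$ to $\lambda=\infty$. Hopf fields stay fixed throughout. By Lemma \ref{lem:rays}, it remains only to check continuity at $\lambda=\infty$.

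Let $v^j\to v$ in the punctured topology, and let $\lambda_j\to\infty$. There is an open neighborhood $O$ of $o$ on which $v_1^j=\Pi(v^j)$ for all large $j$. The light rays of $v_1^j$ over $S^n\setminus O$ converge uniformly to a compact family of rays disjoint from $\ell$. These project isomorphically to $\ell'$. Hence their images under the dilations $D_{\lambda_j}$ associated with $v^j$ converge uniformly to $\ell'=\ell(-o,J(-o))$.

All other light rays of $D_{\lambda_j}v_1^j$ are light rays of $\Pi(v^j)$. So $D_{\lambda_j}v_1^j$ equals $\Pi(v^j)$ outside neighborhoods of $-o$ which shrink to that point, and within them its values tend to $J(-o)$. This is convergence to $J$ in the punctured topology.
\end{proof}

For part (b), consider an arbitrary $n$-dimensional manifold $M$ of light rays. The points on its rays form a circle bundle over $M$, which maps tautologically to $E$. We call the critical values of this map the \textbf{focal points} of $M$. They are transported by $O(n+1,2)$. For the rays of a vector field the map is \eqref{eq:taut}. By \eqref{eq:jac}, focal points in the slice $\theta$ then correspond to the real eigenvalue $-\cot\theta$.

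\begin{proof}[Proof of Theorem \ref{thm:deform}(b)]
We join $v_1$ to $J$ through families of rays which may have focal points, and then move all these points close to the slices $\theta=\pm\pi/2$.

Use the basis $e=(-o,1)$, $e'=(-b,i)$ of $\ell'$. Let $\Sigma\cong W\times\R$ be the hypersurface of $E$ formed by the null vectors whose projection to $\ell'$ is $e$. A light ray disjoint from $\ell$ crosses $\Sigma$ exactly once, transversally. It is spanned by this point of $\Sigma$ and a vector in $e'+\zeta+\ell$, with $\zeta\in W$. The $\ell$-component of the latter vector is uniquely determined by isotropy. Thus the rays disjoint from $\ell$ are parametrized by $\Sigma\times W$.

After $\ell$ is removed, the foliations defined by $v_1$ and $J$ become the graphs of two smooth maps $\Sigma\to W$. The foliations agree near $\ell$, so the maps agree outside a compact set $K\subset\Sigma$. Interpolate linearly between the maps, and add $\ell$ back. This gives a smooth family $M_s$ of $n$-spheres of light rays, from the rays of $v_1$ to those of $J$.

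All focal points of the $M_s$ lie on the rays based in $K$, so together they form a compact set $C\subset E$. None of these rays is focal where it crosses $\pm\Sigma$, since the rays form a graph over $\Sigma$ and cross it transversally. Therefore every point of $C$ has a nonzero $e'$-coordinate.

Let $g_\lambda\in O(n+1,2)$ multiply $e$ by $\lambda$ and $e'$ by $\lambda^2$, fix $W$, and act on $\ell$ by the inverse transpose. As $\lambda\to\infty$, the set $g_\lambda C$ approaches $\{\pm e'\}$, which lies in the slices $\theta=\pm\pi/2$. Choose $\lambda$ so large that $g_\lambda C\subset\{|\cot\theta|<\varepsilon\}$.

Then $g_\lambda M_s$ has no focal point in the slice $\theta=0$. Its projection $\ell(x,y)\mapsto x$ to $S^n$ is thus a local diffeomorphism, and so a diffeomorphism. Hence $g_\lambda M_s$ consists of the rays of a smooth unit field, and this field belongs to $\B_\varepsilon$. We obtain a path
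\[
v\ \rightsquigarrow\ v_1\ \rightsquigarrow\ g_\lambda v_1\ \rightsquigarrow\ g_\lambda J\ \rightsquigarrow\ J.
\]
The first step is Lemma \ref{lem:germ}, and the third is $g_\lambda M_s$. The other two vary $\lambda$, and they stay in $\B$ by Lemma \ref{lem:rays}.

For fields $C^\infty$-close to $v$, we can use one compact set of base points, and the focal points stay near $C$. So all sufficiently large $\lambda$ work locally uniformly in $v$. A partition of unity gives a continuous choice $\lambda(v)$, and the path then depends continuously on $v$.
\end{proof}

\section{Periodic orbits and the proof of Theorem \ref{thm:periodic}}

We extend a unit field $v$ to the positively homogeneous map $V(x)=|x|\,v(x/|x|)$ of $\R^{2m}$, with $V(0)=0$. Then $G_\theta=\cos\theta\,\id+\sin\theta\,V$ preserves the norm on all of $\R^{2m}$.

\begin{lemma}\label{lem:class}
Every $v\in\B_0$ is homotopic to a Hopf field through continuous unit vector fields.
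\end{lemma}

\begin{proof}
The map $v=G_{\pi/2}$ has degree one, and its Jacobian is nonnegative by \eqref{eq:jac}. A regular value therefore has exactly one preimage $z$. The operator $A_z$ is invertible, so it has no real eigenvalues. The eigenvalues of $dV_z$ are those of $A_z$ together with $\pm i$.

For $y\neq z$, the vector $V(y)-V(z)$ is not a real multiple of $y-z$. A nonzero multiple would contradict the injectivity of $G_\theta$ for some $|\theta|<\pi/2$, and the zero multiple would contradict the choice of $z$. Hence, for $x\in S^n$ and $0<s<\infty$, the vector
\[
\frac{V(z+sx)-V(z)}{s}
\]
is not parallel to $x$. It converges uniformly to $V(x)$ as $s\to\infty$, and to $dV_z(x)$ as $s\to0$. Project it to $T_xS^n$ and normalize. Then apply Lemma \ref{lem:linear} to $dV_z$, projecting and normalizing in the same way.
\end{proof}

The main step uses only this homotopy class. Let $\varphi$ be Euler's function.

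\begin{proposition}\label{prop:polygon}
Let $v$ be a continuous unit vector field on $S^{2m-1}$ homotopic to a Hopf field. Let $k\geq3$ be odd, and suppose that $k^2$ does not divide $m(2^{\varphi(k)}-1)$. Then there exist $\theta\in(0,\pi/2)$ and points $x_i\in S^{2m-1}$, $i\in\Z/k$, such that
\begin{equation}\label{eq:polygon}
G_\theta(x_i)=G_{-\theta}(x_{i+1})\qquad\text{for all }i.
\end{equation}
If $k$ is prime, there are infinitely many solutions.
\end{proposition}

In other words, there is a closed polygon each of whose sides touches the sphere at its midpoint, in the direction of $v$. This is a discrete counterpart of the Seifert conjecture, which is false for integral curves \cite{Kuperberg}.

We use an equivariant degree with one free parameter, as in the theory of Hopf bifurcation \cite{IV}; it is related to the Fuller index \cite{Fuller}. Let $\Gamma=\Z/k$, let $X$ be an orthogonal representation of $\Gamma$, and let $\mathcal O\subset\R^2\times X$ be an invariant open set. An equivariant continuous map $F\colon\mathcal O\to X\times\R$ with compact zero set determines, by the Pontryagin--Thom collapse, a class in the equivariant stable stem $\pi_1^\Gamma$. This class vanishes if $F$ has no zeros. It is additive over disjoint compact parts of the zero set. It is unchanged by homotopies with compact zero set, and by taking the product with the identity of a representation.

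The splitting theorem of tom Dieck \cite[Section II.7]{tD} gives
\[
\pi_1^\Gamma\cong\bigoplus_{H\subset\Gamma}\pi_1^s\big(B(\Gamma/H)_+\big)\cong\bigoplus_{H\subset\Gamma}\big(\Z/2\oplus\Gamma/H\big).
\]
The summand indexed by $H$ is represented by smooth maps of $\Gamma/H$-representations with a regular zero set $Z$ on which $\Gamma/H$ acts freely. The coordinate in $\Gamma/H$ is the sum of the monodromies of the covering $Z\to Z/(\Gamma/H)$ over the oriented circles of the quotient. We write $\operatorname{ind}F\in\Z/k$ for this coordinate in the summand $H=0$.

\begin{proof}[Proof of Proposition \ref{prop:polygon}]
Let $\Gamma$ act on $X=(\R^{2m})^k$ by cyclic shifts. For $\mu>0$ put
\[
F(\mu,\theta,x)=\Big(\big(\mu\,G_{-\theta}(x_{i+1})-G_\theta(x_i)\big)_{i\in\Z/k},\ |x|^2-1\Big).
\]
At a zero of $F$ we have $\mu|x_{i+1}|=|x_i|$ for all $i$. So $\mu=1$ and all the $|x_i|$ are equal. After scaling, the zeros are exactly the solutions of \eqref{eq:polygon}.

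There is no solution with $\theta=\pi/2$, because then $v(x_{i+1})=-v(x_i)$, and $k$ is odd. For $0<\theta<\pi/2$, equation \eqref{eq:polygon} reads
\[
x_{i+1}-x_i=\tan\theta\,\big(v(x_i)+v(x_{i+1})\big).
\]
It implies that $\sum_iv(x_i)=0$, and that the $x_i$ lie within $2k\tan\theta$ of each other. By uniform continuity, this is impossible for $0<\theta\leq\theta_0$, where $\theta_0<\pi/k$ can be chosen uniformly along a homotopy from $v$ to a Hopf field. Thus $F$ has compact zero set in $\mathcal O=(0,\infty)\times(\theta_0,\pi/2)\times X$ throughout the homotopy. We may therefore compute $\operatorname{ind}F$ for the Hopf field on $\C^m$.

In that case $G_\theta=e^{i\theta}$. Let $\omega=e^{2\pi i/k}$, and let $\C_j$ be the line on which the shift acts by $\omega^j$. Then $X=\bigoplus_{j\in\Z/k}\C_j^m$, and the first component of $F$ acts on $\C_j^m$ by the scalar
\[
z_j(\mu,\theta)=e^{i\theta}\big(\mu e^{-2i\theta}\omega^j-1\big).
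\]
In our range, $z_j$ vanishes only for $1\leq j<k/2$, at the point $(1,\pi j/k)$. There it is a local coordinate on the parameter plane, whose orientation does not depend on $j$.

Translate $\theta$ by distinct small constants in the $m$ copies of each $\C_j$. The zero set now consists of $m$ circles for each $1\leq j<k/2$, all at different parameter values. Near one of these circles, the scalars on the other lines are nonzero and can be deformed to $1$. What remains is the map
\[
\C\times\C_j\to\C_j\times\R,\qquad(z,x)\mapsto(zx,|x|^2-1).
\]
Its zero set is regular, and is the unit circle of $\C_j$. Its class belongs to the summand indexed by the kernel of $\C_j$. So it contributes to $\operatorname{ind}F$ only when $j$ is prime to $k$. In that case the monodromy is the rotation by $2\pi/k$, up to a sign independent of $j$, and this rotation is the element $j^{-1}$ of $\Z/k$. We conclude that
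\begin{equation}\label{eq:index}
\operatorname{ind}F=\pm m\sum_{\substack{1\leq j<k/2\\ \gcd(j,k)=1}}j^{-1}\ \in\ \Z/k.
\end{equation}

The sum is evaluated by a classical congruence of Eisenstein and Lerch \cite{Lerch}, whose proof is short. For $0<j<k$ prime to $k$, let $r_j$ be the remainder of $2j$ modulo $k$. Then $2j=r_j$ for $j<k/2$, and $2j=r_j+k$ for $j>k/2$. The $r_j$ are a permutation of the $j$. Multiplying these equations gives
\[
2^{\varphi(k)}\equiv1+k\sum_{j>k/2}(2j)^{-1}\equiv1-k\sum_{j<k/2}(2j)^{-1}\pmod{k^2}.
\]
So the sum in \eqref{e q:index} is $-2(2^{\varphi(k)}-1)/k$ modulo $k$. By hypothesis, $\operatorname{ind}F\neq0$. Hence the map $F$ of the original field has a zero.

Finally, let $k$ be prime. A constant sequence cannot solve \eqref{eq:polygon}, so $\Gamma$ acts freely on the zeros. If there were finitely many, they would have disjoint neighborhoods permuted freely by $\Gamma$. After a small equivariant perturbation making the zero set regular, every monodromy would be trivial. This would give $\operatorname{ind}F=0$.
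\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
In both settings $v\in\B_0$, so Lemma \ref{lem:class} applies. Take $k=p^a$. Since $p$ is odd, the exponent of $p$ in $2^{(p-1)p^{a-1}}-1$ exceeds that in $2^{p-1}-1$ by $a-1$. The exponent of $p$ in $m(2^{\varphi(k)}-1)$ is therefore $2a-1$, and Proposition \ref{prop:polygon} applies.

By \eqref{eq:polygon}, the points $y_i=G_{-\theta}(x_i)$ satisfy $B_\theta(y_i)=y_{i+1}$. The map $B_\theta$ moves every point through the angle $2\theta$, so it has no fixed points. The minimal period of this orbit is thus $p^b$ with $1\leq b\leq a$. Each $B_\theta$ with $0<\theta<\pi/2$ is the restriction of $B$ to an invariant sphere, and distinct solutions of \eqref{eq:polygon} give distinct periodic points.
\end{proof}

\section{Invariant forms and the proof of Theorem \ref{thm:rest}}

By \cite[Theorem 6]{GHS}, the map $B$ preserves volume if and only if the characteristic polynomial of every $A_x$ is even. For $n=3$ this means that $\operatorname{div}v=\operatorname{trace}A_x$ vanishes.

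\begin{proof}[Proof of Theorem \ref{thm:rest}]
(a) Put $Y_\theta=(\partial_\theta B_\theta)\circ B_\theta^{-1}$. The family $B_\theta$ is smooth through $\theta=0$, with $B_0=\id$ and $Y_0=2v$. Suppose $B$ is symplectic. Comparing the terms containing $d\theta$, we get
\[
f'\,(B_\theta^*\alpha-\alpha)+f\,B_\theta^*(\iota_{Y_\theta}d\alpha)=0.
\]
Since $L_v\alpha=\iota_vd\alpha$, this gives
\[
2(\theta f'+f)\,\iota_vd\alpha=(\theta f'+f)\,O(\theta).
\]
Letting $\theta\to0$ we obtain $\iota_vd\alpha=0$, which is equivalent to $\nabla_vv=0$. Conversely, if $v$ is geodesic, then $G_\theta$ is its flow, this flow preserves $\alpha$, and $B_\theta=G_{2\theta}$. So $B^*(f\alpha)=f\alpha+2f\,d\theta$, and $B$ is symplectic.

(b) Let $\phi$ be the given diffeomorphism of $S^2=\C P^1$. For $x\in S^3\subset\C^2$, let $\psi(x)$ be the unique point of the Hopf circle over $\phi([x])$ whose Hermitian product with $x$ has real part $\cos2\theta$ and positive imaginary part. It exists when $\phi$ is close to the identity. The map $\psi$ commutes with the Hopf action and is $C^1$-close to $e^{2i\theta}$. It preserves volume, because it covers $\phi$ and is isometric on the fibers.

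The midpoint map $\nu(x)=(x+\psi(x))/(2\cos\theta)$ is a self-map of $S^3$ which is $C^1$-close to $e^{i\theta}$, so it is a diffeomorphism. The formula
\[
v(\nu(x))=\frac{\psi(x)-x}{2\sin\theta}
\]
defines a unit tangent field $C^1$-close to the Hopf field, so $v\in\B$. We have $G_{-\theta}\circ\nu=\id$ and $G_\theta\circ\nu=\psi$. Hence $B_\theta=\psi$, and the Jacobians of $G_\theta$ and $G_{-\theta}$ are equal. By \eqref{eq:jac}, $\operatorname{trace}A_x=0$.

If $\phi$ is $C^\infty$-close to the identity, then $v$ is $C^\infty$-close to the Hopf field. By the theorem of Berger and Turaev \cite[Theorem A]{BT}, such a $\phi$ can be chosen with positive metric entropy. Then $B_\theta$ has positive metric entropy as well. The field $v$ is not geodesic, since otherwise $B_\theta$ would belong to a circle action.

(c) Here $m\geq3$. Choose a divergence-free field $Y$ on $\C P^{m-1}$ with a zero at which its derivative is the complex diagonal matrix $\operatorname{diag}(1+i,-1,0,\dots,0)$. This is possible because the real trace of that matrix is zero. Let $\widetilde Y$ be the horizontal lift of $Y$ to $S^{2m-1}$, and put
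\[
v(x)=\sqrt{1-\delta^2|\widetilde Y(x)|^2}\;ix+\delta\,\widetilde Y(x).
\]
Both summands are divergence-free, and $v\in\B$ for small $\delta>0$. Over the chosen zero, the eigenvalues of $A_x$ are $\delta\pm(1+\delta)i$, $-\delta\pm i$, and $m-3$ copies of $\pm i$. This spectrum is not symmetric about the origin, so $B$ does not preserve volume.

(d) The map $B$ preserves each parallel horosphere in $U$. By \cite[Section 8]{GHS}, its restriction to one of them is $(\id+rv)\circ(\id-rv)^{-1}$ on $\R^2$, with $0<r<1$. This homeomorphism preserves orientation and moves each point by $2r$. By Brouwer's theorem \cite{Brouwer}, an orientation-preserving homeomorphism of the plane without fixed points has no periodic points.
\end{proof}

\section{Further comments and questions}

The retraction question of \cite{GHS} asks whether the bifoliating fields on $N$ deformation retract to the geodesic ones. In hyperbolic space the answer depends on $N$.

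It is negative for large spheres in $H^4$. Geodesic fields on $S^3$ lie in $\B$, so by Lemma \ref{lem:class} they occupy only two of the infinitely many homotopy classes of unit fields. On the other hand, every smooth unit field lies in $\B_{\sinh r}$ for large $r$.

On a horosphere $N\cong\R^n$, the two spaces are homotopy equivalent in the compact-open $C^\infty$ topology. Replacing $v(x)$ by $v(tx)$, for $0\leq t\leq1$, multiplies the eigenvalues by $t$ and preserves the geodesic condition. So both spaces retract to the constant fields.

For $S^3\subset S^4$, the following case is left open by Theorem \ref{thm:deform}.

\begin{question}\label{q:smooth}
For $n=3$, does $\B$ deformation retract to $\Hopf$ in the $C^\infty$ topology?
\end{question}

Theorem \ref{thm:tight} removes the contact-topological obstruction to connecting a given field to a Hopf field. By Theorem \ref{thm:deform}(a), any remaining obstruction can be confined to an arbitrarily small ball.

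The Wieferich primes enter Theorem \ref{thm:periodic} because the contributions of different rotation numbers can cancel in \eqref{eq:index}. We do not know whether the orbits themselves can cancel.

\begin{question}
Does every bifoliating outer billiard outside $S^3\subset\R^4$ have an orbit of period $1093$?
\end{question}

If the polygons of Proposition \ref{prop:polygon} had bounded perimeter as $k\to\infty$, a subsequence would converge to a closed integral curve of $v$. For general fields no such bound can hold, in view of \cite{Kuperberg}, but our proof used very little of the bifoliating condition.

\begin{question}
Does every bifoliating vector field on $S^{2m-1}\subset\R^{2m}$ have a closed integral curve?
\end{question}

\end{document}
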